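# Chaos-assisted light emission from convex microcavities: a proof of the unstable-manifold law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-lived modes of deformed microcavities are seen to emit along unstable manifolds of the ray dynamics, even when their light reaches these manifolds only by dynamical tunneling. We derive this law from the Helmholtz equation for every strictly convex analytic cavity, both polarizations and almost every refractive index. If $Q/k\to\infty$ and $\ln Q=o(k)$, every limiting emission pattern is a mixture of explicit Fresnel cascades along rays that come from the totally reflected trapped set, plus tangential emission from trapped rays at exactly the critical angle. The law holds with small error up to exponentially large $Q$. We also bound from below the tunneling rate out of a small island born in an isolated saddle-node bifurcation. This bound places all high-$Q$ modes of such an island within the range of the law. No model of the tunneling process and no statistical assumption is used.

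---

A deformed dielectric disk is an open billiard for light, and its ray dynamics can be used to combine a high quality factor $Q$ with directional output [1]. Simulations and experiments show that low-loss modes emit along unstable manifolds [2]. Altmann identified the relevant manifold, within ray optics, as that of the whole set of rays trapped by total internal reflection (TIR) [3]. For chaotic modes with finite decay rate, the limiting intensity is now described by conjectures with strong numerical support [4].

Shinohara *et al.* found that the same rule governs modes localized on a stable TIR orbit, from which no ray can escape [5]. They attributed the emission to tunneling into the chaotic sea followed by refractive escape, and supported this by wave calculations and experiments on one cavity shape. Tunneling rates have been estimated with semiclassical models [6]. The emission law itself has, to our knowledge, not been derived; see Ref. [7] for a recent review.

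The existing theorems do not reach it. Resonance states of open quantum maps converge to conditionally invariant measures [8], but these describe the stored intensity, of which a high-$Q$ mode emits a vanishing part. The closest result is that of Bony and Michel [9]. For smooth media they bound a resonant state off the trapped set by the square root of its width, with a remainder $O(k^{-\infty})$. Such a remainder swamps an exponentially small tunneling flux. For dielectric interfaces, Fresnel transport of intensities and bounds on decay rates are known [10], again without resolving such a flux.

In this Letter we normalize a mode by the power that it emits and follow this power back into the cavity with exponential accuracy. This proves the emission law for a whole class of cavities. It also shows that tunneling to real rays dominates evanescent emission for the modes of small, newly born islands.

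We first fix the setting. The cavity $\Omega$ has refractive index $n>1$ and an analytic boundary of positive curvature, as does that of Ref. [5]. A mode $\psi$ is an outgoing solution of the Helmholtz equation with wave number $nk$ inside and $k$ outside. It is continuous, and its normal derivatives obey $\partial\psi_{\rm out}=\beta\,\partial\psi_{\rm in}$, with $\beta=1$ for TM and $\beta=n^{-2}$ for TE polarization. We write $k=1/h-i\gamma/2$, so that $Q=1/(h\gamma)$. In asymptotic statements $k$ stands for $1/h$, and "high $Q$" means $\gamma\to0$.

A bounce is a point $x=(s,p)$, where $s$ is the arclength and $p=n\sin\theta$. Let $F$ be the billiard map. The leaky region is $L=\{|p|<1\}$, and the critical line is $|p|=1$. The Fresnel transmittance is

$$T=\frac{4q\eta}{(q+\eta)^2},\qquad \eta=\sqrt{1-p^2},\quad q=\beta\sqrt{n^2-p^2},\tag{1}$$

in $L$, and $T=0$ elsewhere. The trapped set $K$ consists of the points whose entire orbit avoids $L$. Its open complement is denoted by $U$.

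We call $n$ *regular* if, for a dense set of critical points in $U$, the first later and the first earlier bounce with $|p|\le1$ both exist and lie in $L$. We show below that almost every $n$ is regular.

The Husimi function of the far-field amplitude $A(\phi)$ is a density on outgoing lines. We identify a line that meets $\overline\Omega$ with its exit point in $\overline L$. An *emission measure* $\nu$ is a weak limit of these normalized densities along a sequence of modes. It contains both the far-field pattern and the positions of the emission spots.

Consider an orbit $x_j=F^jx$ that enters $L$ and has $\sum_{j<0}T(x_j)<\infty$. Its *cascade* $\nu_x$ is the probability measure with weights

$$\nu_x(\{x_j\})\propto T(x_j)\prod_{i<j}\,[1-T(x_i)].\tag{2}$$

Since $T$ is continuous and $T(x_j)\to0$ as $j\to-\infty$, every limit point of the backward orbit lies in $K$. Cascades therefore run along the unstable manifold of $K$.

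**Theorem 1.** *Let $n$ be regular. For any sequence of modes with $k\to\infty$, $Q/k\to\infty$ and $\ln Q=o(k)$, every emission measure is a probability measure of the form*

$$\nu=\int\nu_x\,d\pi(x)+\nu_0.\tag{3}$$

*Here $\pi$ is a nonnegative measure on cascades, and $\nu_0$ is carried by the points of $K$ on the critical line. The same holds for modes of cavities whose boundaries converge analytically to $\partial\Omega$.*

A finite version follows. For every $\epsilon>0$ there is a $c>0$ such that every mode with

$$k\ge1/c,\qquad k/c\le Q\le e^{ck}$$

has its emission within $\epsilon$ of a measure (3), in the Lévy–Prokhorov distance. Otherwise counterexamples with $c\to0$ would contradict the theorem.

The second result supplies the upper bound on $Q$. Let $\Omega_\delta$ be an analytic family of cavities, with $n$ regular for $\Omega_0$. Suppose that $\Omega_0$ has a periodic orbit $x_0$ strictly above the critical line, at a generic saddle-node bifurcation. This means that, in suitable linear canonical coordinates $(y,\xi)$, its return map agrees through second order with the time-one flow of

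$$H_0=\tau(\xi^2/2-y^3/3)+(\text{cubic terms containing }\xi),\qquad\tau\ne0.$$

In a generic family, a stable island is born at $x_0$ for one sign of $\delta$. Fix a sufficiently small neighborhood $D$ of $x_0$. An *island mode* is one whose incident boundary wave has Husimi weight in $D$ of at least a fixed power of $h$, relative to the total boundary intensity.

**Theorem 2.** *Suppose that $x_0$ is isolated in the trapped set of $\Omega_0$. There is a constant $C$ such that, for small $\delta\neq0$, every sequence of high-$Q$ island modes of $\Omega_\delta$ obeys*

$$\limsup_{k\to\infty}\frac{\ln Q}{k}\le C\sqrt{|\delta|}.\tag{4}$$

*Hence, for each $\epsilon>0$ and all sufficiently small $|\delta|$, all their emission measures are within $\epsilon$ of a measure (3) for $\Omega_0$.*

We now turn to the proofs. Let $W$ be the Gaussian wave-packet transform on the boundary, with $W^*W=1$. Let $\|v\|_V$ be the $L^2$ norm of $Wv$ over a phase-space region $V$. A smooth cutoff $\chi$ is quantized as $X=W^*\chi W$.

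We use the calculus of analytic pseudodifferential and Fourier integral operators [11]. These operators can be composed, and inverted where elliptic, with errors $O(e^{-c/h})$. If $B$ is such an operator of order zero with canonical map $\Phi$, and $V\Subset V'$, then

$$\|Bv\|_{\Phi(V)}\le C\|v\|_{V'}+e^{-c/h}\|v\|.\tag{5}$$

For locally bounded $v$, the limiting Husimi measure is transported by $\Phi$ and multiplied by the squared modulus of the principal symbol [12]. The constants $c,C>0$ may change from line to line.

The boundary data of the mode are $u=(f,g)=(\psi,h\,\partial\psi_{\rm out})$. Let $\|\psi\|$ be the norm on a large disk. By Green's formula and elliptic regularity, $\|u\|$ and $\|\psi\|$ agree up to powers of $h$. We normalize $A$ so that $\|A\|^2$ is the radiated power, in units where the boundary flux is $\mathrm{Im}\oint\bar fg$.

Expand $\psi$ in Hankel functions on the rim of the large disk. Partial waves whose impact parameter exceeds the size of the cavity by a fixed margin are exponentially small. The others carry their asymptotic flux up to a factor $1+o(1)$. Green's identity on the disk then gives

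$$\|A\|^2=[1+o(1)]\,\gamma\int\varrho|\psi|^2+O(e^{-c/h})\|\psi\|^2,\tag{6}$$

with $\varrho=\beta n^2$ inside the cavity and $\varrho=1$ outside.

We say that a function is *controlled* at $x$ if its norm over some neighborhood of $x$ is at most $C\Theta$, where

$$\Theta=\|A\|+e^{-c/h}\|u\|$$

and $c,C$ do not depend on the mode. Both theorems rest on the following estimate, which requires no upper bound on $Q$.

**Proposition.** *For regular $n$ and $\gamma\to0$, the data $u$ are controlled at every point of $U$, uniformly under small analytic changes of the boundary.*

To prove it we use the boundary integral equations. For $\kappa=1,n$, let $\mathcal C_\kappa$ send a pair $(f,g)$ to the interior boundary data of the potential $\oint(Gg/h-f\,\partial G)$, where $G=\frac i4H_0^{(1)}(\kappa k|\mathbf r-\mathbf r'|)$. This is the Calderón projector, and a mode satisfies

$$\mathcal C_1(f,g)=0,\qquad \mathcal C_n(f,g/\beta)=(f,g/\beta).\tag{7}$$

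These operators are local to exponential accuracy. Call $x$ and $x'$ *related* if $x=x'$, or if a chord with wave number $\kappa k$ leads from $x'$ to $x$. Related pairs form a closed set, since chords shrink to points as $|p'|\to\kappa$. Take wave packets at $x$ and $x'$, one of them in a fixed compact set, with $(x,x')$ at a fixed distance from all related pairs. The matrix element of $\mathcal C_\kappa$ between them is $O(e^{-c(1+|p-p'|)/h})$.

Indeed, for $s\ne s'$ the kernel is analytic near the centers of the packets, and the phase is stationary only on a chord. If $s$ is close to $s'$ but $p\neq p'$, or if $|p-p'|$ is large, shift both integration variables $t,t'$ by the same small imaginary amount. The distance in $G$ is $|t-t'|$ times an analytic function $1+O((t-t')^2)$, so the shift is allowed. It gains the stated exponential factor.

Away from $|p|=\kappa$ one has $\mathcal C_\kappa=\mathcal C^\Delta_\kappa+\mathcal C^B_\kappa$, as in the smooth theory [13]. The first term comes from $t\approx t'$. Rotating the contour in $t-t'$ on each half-line turns its symbol into a Laplace integral with analytic data, so it is an analytic pseudodifferential operator. The second term comes from the chords. By the asymptotics of the Hankel function it is an analytic Fourier integral operator, and it is absent for $|p|>\kappa$.

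At leading order, $\mathcal C^\Delta$ projects on the wave that travels or decays into $\Omega$. The operator $\mathcal C^B$ carries this wave along the chord, conserving flux up to $e^{O(\gamma)}$. Sorting $\mathcal C^2=\mathcal C$ by canonical maps gives

$$(\mathcal C^\Delta)^2=\mathcal C^\Delta,\qquad\mathcal C^\Delta\mathcal C^B+\mathcal C^B\mathcal C^\Delta=\mathcal C^B,\qquad(\mathcal C^B)^2=0.$$

Thus, to exponential accuracy, $\mathcal C^B$ maps the range of $\mathcal C^\Delta$ invertibly to its kernel and annihilates that kernel.

Let the incident amplitude $a$ and the reflected amplitude $b$ be the kernel and range components for $\mathcal C_n^\Delta$. At leading order,

$$f=(a+b)/\sqrt q,\qquad g=i\sqrt q\,(a-b).\tag{8}$$

Up to errors $e^{-c/h}\|u\|$, we obtain the ray relations

$$a=\mathcal Bb\quad(|p|<n),\qquad g=\Lambda f\quad(|p|\ne1),\qquad A=\mathcal Ef\quad(|p|<1).\tag{9}$$

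The first is the interior equation in (7). Here $\mathcal B$ quantizes $F$ and has a symbol of modulus $1+o(1)$.

The second is $\mathcal C_1^\Delta u=0$, which follows by applying $\mathcal C_1^\Delta$ to the exterior equation. The symbol of $\Lambda$ is $i\eta$, with $\eta=i\sqrt{p^2-1}$ for $|p|>1$. By (8), $b$ is obtained from $a$ by an operator with symbol $(q-\eta)/(q+\eta)$.

The third comes from the far-field integral of $u$ against $e^{-ik\hat\phi\cdot\mathbf r}$. A line through $\Omega$ gives two stationary points. The entry point contributes only through $\mathcal C_1^\Delta u$, which vanishes. The exit point gives an operator $\mathcal E$ whose symbol has squared modulus $\eta$. The same integral shows that $A$ is exponentially small on lines missing $\overline\Omega$. Near a tangent line, it depends only on the data near the corresponding critical point.

By (5) and (9), $u$ is controlled throughout $L$. Control passes in both directions along chords and through bounces with $|p|>1$. It remains to pass through a critical bounce $x_*\in U$. This needs a separate argument, because creeping waves are not exponentially local.

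Suppose that $b$ is controlled at $x_*$; the case of $a$ is symmetric. By regularity, there are critical points on both sides of $x_*$, arbitrarily close to it, whose backward orbits reach $L$ through noncritical bounces. At these points $a$ is controlled.

Draw a small rectangle around $x_*$ whose vertical sides pass through two such points. At the noncritical points of its boundary, $a$ is controlled by (9). Hence $u$ is controlled on a neighborhood $V$ of the whole boundary. Choose $\chi=1$ near $x_*$, supported near the rectangle, with $\operatorname{supp}\nabla\chi\subset V$. Put

$$e=\mathcal C_1Xu=[\mathcal C_1,X]u.$$

In the wave-packet representation, the commutator is the kernel of $\mathcal C_1$ multiplied by $\chi(x')-\chi(x)$. For related pairs in the support of this factor, the input point $x'$ lies in a compact subset of $V\cup L$, where $u$ is controlled. The output point $x$ stays away from $x_*$, which is related only to itself. Therefore $e=O(h^{-C}\Theta)$ everywhere, and $e=O(h^\infty\Theta)$ near $x_*$.

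By the jump relations for the potential, $Xu-e$ is the boundary data of an outgoing exterior wave. It therefore satisfies $g=Nf$, where $N$ is $h$ times the exterior Dirichlet-to-Neumann map. For a strictly convex obstacle, the Melrose–Taylor parametrix [14] gives three properties of $N$:

- It is polynomially bounded, and local in phase space up to $O(h^\infty)$.
- Its commutators with smooth compactly supported cutoffs are $O(h^{1/3})$.
- Its norm on data within $\sigma$ of the critical line is at most $C\sqrt\sigma+o(1)$.

The first property gives

$$Xg-NXf=\begin{cases}O(h^{-C}\Theta)&\text{everywhere,}\\ O(h^\infty\Theta)&\text{near }x_*.\end{cases}\tag{10}$$

Control of $b$, together with (8), gives

$$Xg-iqXf=O(\Theta)+O(h)\|Xu\|.\tag{11}$$

On a small rectangle $N$ is small while $q$ is bounded below. Subtracting (10) from (11) thus yields $\|Xu\|\le h^{-C}\Theta$.

Next take nested smooth cutoffs $X_1,X_2$ near $x_*$, with the second equal to one around the support of the first. The local part of (10) and the commutator bound give

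$$\|X_1u\|\le C\Theta+Ch^{1/3}\|X_2u\|.$$

Finitely many iterations remove the factor $h^{-C}$, so $u$ is controlled at $x_*$.

Every point of $U$ is finitely many bounces from $L$, so the Proposition follows. Only finitely many open conditions enter at each point, which gives the uniformity.

We can now prove Theorem 1. Set $\|A\|=1$. Since $\ln Q=o(k)$, Eq. (6) gives $\|u\|=e^{o(1/h)}$, so that $\Theta\to1$. Lines missing $\overline\Omega$ lose all weight, and $\nu$ is a probability measure on $\overline L$. By the Proposition, along a subsequence the Husimi function of $a$ converges to a locally finite measure $\mu$ on $U$. We claim that

$$\mu(FS)=\int_S(1-T)\,d\mu\quad(S\subset U),\qquad \nu=T\mu\ \text{ on }U.\tag{12}$$

Off the critical line this follows from (8) and (9). Near a critical point of $U$, Eq. (10) gives $g=Nf+O(h^\infty)$. The weight of $g$ in a strip of height $\sigma$ is therefore $O(\sigma)$, and $g$ has no weight on the line itself. By (8), the measures of $a$ and $b$ agree there.

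To see that $\nu$ vanishes there, cut $f$ off to such a strip around a short critical arc, and take the outgoing exterior wave with these Dirichlet data. It has the same emission as the mode on the lines tangent along a slightly shorter arc. Its total power equals its boundary flux up to $O(\gamma)$, because the exterior is nontrapping. This flux is at most $C\sqrt\sigma+o(1)$. Letting $\sigma\to0$ proves (12). The remaining part of $\nu$ lies on $\overline L\setminus U$, and is $\nu_0$.

The finiteness of the emitted power now selects the unstable manifold. For $\alpha>0$, the set $Y=\{T\ge\alpha\}$ has $\mu(Y)\le1/\alpha$. Let $Y_\infty$ consist of the points of $Y$ with infinitely many earlier visits to $Y$. Sending each point to its previous visit maps $Y_\infty$ injectively into itself. By (12),

$$\mu(Y_\infty)\le(1-\alpha)\,\mu(Y_\infty),$$

so $\mu(Y_\infty)=0$, and its forward images are null as well. Hence $T(x_j)\to0$ as $j\to-\infty$ on $\mu$-almost every orbit.

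On each such orbit, take the least positive integer $m$ for which $T\ge1/m$ somewhere, and mark the first bounce at which this happens. The marked points form a Borel set $\Sigma$ that meets each of these orbits once. Define $w_0=1$ and $w_{j+1}=[1-T(x_j)]w_j$. This recursion can be run backward because $T<1$ before the mark. Equation (12) gives

$$\nu|_U=\int_\Sigma\sum_{j\in\mathbb Z}w_jT(x_j)\,\delta_{x_j}\,d\mu(x).$$

As $\nu$ is finite, so is $\sum_{j<0}w_jT(x_j)=w_{-\infty}-1$ for almost every $x$. This is equivalent to $\sum_{j<0}T(x_j)<\infty$, and the inner sum is then a multiple of the cascade (2). This proves (3). The uniformity in the Proposition gives the statement for converging cavities.

We next check that almost every $n$ is regular. Put $z=|\sin\theta|$ and $m_\pm(x)=\inf_{j\ge1}z(F^{\pm j}x)$. These functions do not depend on $n$. By Poincaré recurrence, $m_+=m_-$ almost everywhere.

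Moreover, for each $j\ne0$ the analytic function $z^2\circ F^j-z^2$ vanishes only on a null set, unless the cavity is a disk. Indeed, a small grazing angle $\vartheta$ changes in $j$ bounces by $-\frac{2j}3R'(s)\vartheta^2+O(\vartheta^3)$, where $R$ is the radius of curvature [15].

Thus almost every $x$ whose orbit goes below $z(x)$ does so in both time directions, and never returns exactly to $z(x)$. Fubini's theorem on the lines $z=1/n$ gives the claim. In a disk no critical point lies in $U$, so every $n$ is regular.

We turn to Theorem 2. By (9), near $x_0$ we have $a=Ma$ up to $e^{-c/h}\|u\|$, where $M$ is an elliptic analytic Fourier integral operator quantizing the return map. Put $v=Xa$, with $\chi=1$ on $D$ and supported in a slightly larger disk that meets $K$ only at $x_0$. The commutator $[M,X]$ involves $a$ only on a compact annulus in $U$. By the Proposition, uniformly for small $\delta$,

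$$\|Mv-v\|\le C\Theta.\tag{13}$$

We bound $v$ itself by a Carleman estimate with a convexified weight, following Hörmander's method, which has been used for other lower bounds on resonance widths [16].

First we interpolate between $1$ and $M$. Write $M=e^{-i\hat H_0/h}M'$ locally, and let $\rho=|y|+|\xi|$. The generating function of $M'$ differs from that of the identity by a constant plus $O(\rho^4)+O(\delta)$. Multiply this difference, and the logarithm of the amplitude, by a smooth function of $t$ that equals $0$ near $t=0$ and $1$ near $t=1$. This defines $M'(t)$.

The function $v(t)=e^{-it\hat H_0/h}M'(t)v$ runs from $v$ to $Mv$. Up to exponentially small errors it solves

$$[hD_t+P(t)]v(t)=0,\qquad D_t=-i\partial_t .$$

Here $P(t)$ is an analytic pseudodifferential operator, smooth and periodic in $t$. Apart from an irrelevant function of $t$, its principal symbol is $H=H_0+O(\rho^4)+O(\delta)$.

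Put $w(t)=e^{\Gamma(y)/h}v(t)$ with $\Gamma=\varepsilon e^{\lambda y}$, cut off in $y$ outside the disk. For small $\varepsilon$, $w$ remains concentrated in a slightly larger disk, with errors $e^{-c/h}\|u\|$ and $c$ independent of $\varepsilon$ and $\delta$. The conjugated operator is $P_1+iP_2$, with $P_1,P_2$ self-adjoint. Its principal symbol is $H(t,y,\xi+i\zeta)$, where $\zeta=\Gamma'>0$ and $\zeta'=\lambda\zeta$. Expanding in $\zeta$ gives, for the principal symbols,

$$\frac{\partial_tP_2+\{P_1,P_2\}}{\zeta}=\lambda H_\xi^2+H_\xi H_{y\xi}-H_yH_{\xi\xi}+H_{t\xi}+\zeta^2\big[\lambda H_{\xi\xi}^2+O(1+\lambda\rho+\lambda\zeta^2)\big].\tag{14}$$

The first four terms sum to

$$\tau^2(\lambda\xi^2+y^2)+O(|y\xi|+\xi^2)+O(\lambda\rho^3)+O(\lambda\delta).$$

Fix $\lambda$ large, and then the disk small. These terms are then at least $-C|\delta|$. For small $\varepsilon$, the last term of (14) is at least $\tau^2\lambda\zeta^2/2$. Hence (14) is strictly positive for $\varepsilon=C_0\sqrt{|\delta|}$, with $C_0$ large and $\delta$ small.

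Now expand $\int_0^1\|(hD_t+P_1+iP_2)w\|^2dt$, which is exponentially small. It is the sum of two squares, the expectation of $i[hD_t+P_1,P_2]$, and a boundary term. By (14) and Gårding's inequality, the commutator contributes at least $c_\delta h\int\|w\|^2dt$, up to exponentially small errors. By periodicity, the boundary term is bounded by

$$C(\|w(0)\|+\|w(1)\|)\,\|w(1)-w(0)\|.$$

The weight lies between $1$ and $e^{C\varepsilon/h}$. Using (13), we conclude that for small $h$

$$\|v\|\le e^{C\varepsilon/h}\left(\|A\|+e^{-c/h}\|u\|\right).\tag{15}$$

For an island mode, $\|v\|\ge h^C\|u\|$. When $\delta$ is small, the last term of (15) can be absorbed, leaving $\|A\|\ge e^{-C\varepsilon/h}\|u\|$. Equation (6) then gives (4). The final statement of Theorem 2 follows from Theorem 1 along sequences with $\delta\to0$.

The geometric hypotheses of Theorem 2 can be met. Take a square orbit of side $\ell$ with $45^\circ$ incidence and boundary curvatures $\kappa_j$ at its vertices. Small displacements along the boundary obey

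$$y_{j+1}+y_{j-1}=(2\sqrt2\,\kappa_j\ell-2)\,y_j.$$

Choose $\kappa_j>0$ so that $(1,1,1,2)$ is a periodic solution. A positive periodic solution is the only periodic one up to scale, so the linearized return map is a nontrivial shear. The cubic coefficient can be made nonzero by adjusting $d\kappa/ds$ at one vertex, and an analytic convex boundary can match these finitely many data.

At a saddle-node, every nearby orbit other than the periodic one moves away along the neutral displacement, in forward or backward time. Its incidence angles then change in proportion to $y_{j+1}-y_{j-1}$, which takes both signs. For $n$ slightly above $\sqrt2$ it therefore enters $L$, so the square is isolated in $K$.

Theorem 1 has several consequences that do not depend on how the light tunnels.

1. Evanescent emission from bounces strictly above the critical line carries a vanishing share of the power. This is the dominance claimed in Ref. [5].
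2. The emission occupies zero area in phase space, because cascades are nonrecurrent orbits.
3. If $x'$ is the next leaky bounce after $x\in L$, the powers emitted there are in the ratio $[1-T(x)]\,T(x')/T(x)$, by (12).
4. Suppose every cascade sends at least a fraction $P_0$ of its power into an open sector, which also contains the tangent directions of any trapped critical points. Then every limiting pattern has at least this fraction in the sector. Directionality for all these modes can thus be certified by ray tracing alone.

The condition $\ln Q=o(k)$ cannot be weakened in Theorem 1. In the unit disk, modes with angular momentum $pk$ and $1<p<n$ have

$$\ln Q\sim2k\left[p\operatorname{arccosh}p-\sqrt{p^2-1}\right].$$

This is an arbitrarily small multiple of $k$ for $p$ near $1$, yet the emission lies on lines that miss the cavity. Letting $p\to1$ slowly shows that the term $\nu_0$ is needed.

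Some questions remain open. We have not computed the constant $c$ in the finite version, so we make no quantitative claim at the size $kR\approx50$ studied in Ref. [5]. The deep modes of a large island, for which $\ln Q/k$ need not be small, are not covered. Theorem 2 constrains the resonances that live on an island, usually approximated by Gaussian optics [17], but does not construct them. Finally, the weights $\pi$ may depend on the mode, so the pattern is universal to the extent that the cascades agree.

In conclusion, the unstable-manifold law of chaos-assisted emission follows from the Helmholtz equation in strictly convex analytic cavities, for almost every refractive index and up to exponentially large quality factors. The emission is a mixture of Fresnel cascades that originate in the trapped set, apart from tangential emission by trapped critical rays. For small islands born in an isolated saddle-node bifurcation, tunneling is provably fast enough for this law to govern all of their high-$Q$ modes.

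---

[1] J. U. Nöckel and A. D. Stone, Nature **385**, 45 (1997); H. Cao and J. Wiersig, Rev. Mod. Phys. **87**, 61 (2015).

[2] H. G. L. Schwefel *et al.*, J. Opt. Soc. Am. B **21**, 923 (2004); S.-Y. Lee *et al.*, Phys. Rev. A **72**, 061801(R) (2005); J. Wiersig and M. Hentschel, Phys. Rev. Lett. **100**, 033901 (2008).

[3] E. G. Altmann, Phys. Rev. A **79**, 013830 (2009).

[4] R. Ketzmerick, K. Clauß, F. Fritzsch, and A. Bäcker, Phys. Rev. Lett. **129**, 193901 (2022); R. Ketzmerick, F. Lorenz, and J. R. Schmidt, Phys. Rev. Lett. **134**, 020404 (2025).

[5] S. Shinohara, T. Harayama, T. Fukushima, M. Hentschel, T. Sasaki, and E. E. Narimanov, Phys. Rev. Lett. **104**, 163902 (2010); S. Shinohara *et al.*, Phys. Rev. A **83**, 053837 (2011).

[6] G. Hackenbroich and J. U. Nöckel, Europhys. Lett. **39**, 371 (1997); V. A. Podolskiy and E. E. Narimanov, Opt. Lett. **30**, 474 (2005); A. Bäcker *et al.*, Phys. Rev. A **79**, 063804 (2009); F. Fritzsch, R. Ketzmerick, and A. Bäcker, arXiv:1907.06900.

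[7] T. Harayama, *Chaotic Billiard Lasers*, arXiv:2604.23614.

[8] J. P. Keating, M. Novaes, S. D. Prado, and M. Sieber, Phys. Rev. Lett. **97**, 150406 (2006); S. Nonnenmacher and M. Rubin, Nonlinearity **20**, 1387 (2007).

[9] J.-F. Bony and L. Michel, Commun. Math. Phys. **246**, 375 (2004).

[10] L. Miller, J. Math. Pures Appl. **79**, 227 (2000); J. Galkowski, *The Quantum Sabine Law for Resonances in Transmission Problems*, arXiv:1511.05091.

[11] J. Sjöstrand, Astérisque **95** (1982); M. Hitrik and J. Sjöstrand, arXiv:1508.00649; A. Martinez, *An Introduction to Semiclassical and Microlocal Analysis* (Springer, 2002).

[12] M. Zworski, *Semiclassical Analysis* (AMS, 2012).

[13] A. Hassell and S. Zelditch, Commun. Math. Phys. **248**, 119 (2004).

[14] R. B. Melrose and M. E. Taylor, *Boundary Problems for Wave Equations with Grazing and Gliding Rays* (monograph); for the semiclassical form see J. Galkowski, *Distribution of Resonances in Scattering by Thin Barriers*, arXiv:1404.3709, and Ref. [10].

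[15] V. F. Lazutkin, Math. USSR Izv. **7**, 185 (1973).

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators IV* (Springer, 1985), Chap. 28; N. Burq, Acta Math. **180**, 1 (1998); M. Dalla Venezia and A. Martinez, arXiv:1603.06791.

[17] H. E. Türeci *et al.*, Opt. Express **10**, 752 (2002).
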